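# Behaviour at spatial infinity of blow-up surfaces for focusing Klein–Gordon equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equation $u_{tt}-\Delta u+u=|u|^{p-1}u$ is considered on the line, or in $\mathbb R^d$ with radial symmetry, for localized data of arbitrary size. The shape at spatial infinity of the blow-up surface $t=T(r)$ is determined for every solution that blows up. If $p$ is subconformal, then
$$T(r)=r-h+\frac{\tau_Q^2}{2r}+o(1/r),$$
where the constant $\tau_Q$ is computed from a radial bound state $Q$ in dimension $d+1$. Only countably many constants are therefore possible, and each of them occurs. If $p$ is conformal, as for the cubic equation in dimension three, the term of order $1/r$ is multiplied by a slowly varying factor that tends to zero. As a consequence, on the line, characteristic points are finite in number. The proofs rest on the decrease of the energy measured in a uniformly accelerated frame.

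## 1 Introduction

The subject of this paper is the focusing Klein–Gordon equation
$$
u_{tt}-\Delta u=-V'(u),\qquad V(u)=\frac{u^2}{2}-\frac{|u|^{p+1}}{p+1},\tag{1.1}
$$
where $x\in\mathbb R^d$, $t\ge0$, $u$ is real and $p>1$. Many solutions, among them those of negative energy, blow up [14]. The maximal domain of such a solution is the region below the graph of a $1$-Lipschitz function $T$, called the *blow-up surface* [1, 12].

Much is known about this surface locally. Its regularity was first studied by Caffarelli and Friedman [5]. For the wave equation in dimension one, and for radial solutions away from the origin, Merle and Zaag obtained a complete local description [15, 16, 17], based on a Lyapunov functional of Antonini and Merle [2]. Hamza and Zaag extended this description to (1.1) [11]; see [19] for a recent survey. The local shape is essentially unconstrained: for the wave equation, every smooth spacelike hypersurface is locally a blow-up surface [6, 13].

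These results leave open the global question addressed here: *if the data are localized, what does the blow-up surface look like far away?* The Lipschitz bound and the small data theory show that $T(r)-r$ has a finite limit, where $r=|x|$, but they give no rate. To my knowledge nothing more has been proved, even on the line. For the massless cubic equation, blow-up near null infinity was studied numerically in [4].

A candidate answer comes from a construction of Coleman [7]. Let $Q$ be a decaying radial solution of $\Delta Q=V'(Q)$ in $\mathbb R^{d+1}$. Then $Q(\sqrt{r^2-t^2})$ solves (1.1) outside the light cone. This solution continues inside the cone and blows up on a hyperboloid $t^2-r^2=\tau_Q^2$. It will be proved that, for subconformal $p$, *every* solution that blows up behaves at infinity like a time translate of one of these special solutions, up to sign.

The mechanism is easiest to see when $d=1$. With $a=x-t$ and $b=x+t$, one has formally
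$$
\frac{d}{db}\int_0^{\infty}\bigl(2a\,u_a^2+b\,V(u)\bigr)\,da=-2b\,u_b(0,b)^2 .\tag{1.2}
$$
The integral is the classical boost energy, that is, the energy seen by uniformly accelerated observers with horizon $a=0$. It decreases for $b>0$ although (1.1) has no damping. It plays here the part that the energy in a uniformly moving frame plays for dissipative fronts in the work of Fife and McLeod [8] and of Gallay and Joly [9]. The main difficulty is that it is not bounded from below, so the horizon has to be placed exactly at a threshold.

## 2 Assumptions, notation, and statement of the results

### 2.1 Exponent, data, and blow-up surface

Let $n=d-1$ and $m=(d+1)/2$. Write $r=|x|$ if $d\ge2$ and $r=x$ if $d=1$. On the line, the results for $x\to-\infty$ follow by reflection. Three hypotheses hold throughout.

**(H$_{\rm exp}$)** $p>1$, and $p\le 1+4/(d-1)$ if $d\ge2$. The exponent is called *conformal* in the case of equality, and *subconformal* otherwise.

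**(H$_{\rm loc}$)** The data $(u_0,u_1)$ are radial if $d\ge2$, and
$$\int_{\mathbb R^d}(1+|x|)\bigl(|\nabla u_0|^2+u_0^2+u_1^2\bigr)\,dx<\infty .$$

**(H$_{\rm blow}$)** The solution is not global for $t\ge0$.

The maximal domain $\Omega$ is the union of the backward light cones in which an energy solution with these data exists. It has the form $\{0\le t<T(r)\}$, with $T$ finite and $1$-Lipschitz [1, 12].

### 2.2 Characteristic points

A point $r_0$ is *non-characteristic* if $T(r)\ge T(r_0)-k|r-r_0|$ near $r_0$ for some $k<1$, and *characteristic* otherwise. The following facts are taken from the local theory.

**Proposition 2.1 (Hamza and Zaag [11], after [15, 16, 17]).** *On $\mathbb R$ if $d=1$, and on $\{r>0\}$ if $d\ge2$:*

1. *Characteristic points are isolated. The non-characteristic points form an open set, on which $T$ is of class $C^1$.*
2. *At a characteristic point, the solution decomposes in similarity variables into at least two decoupled solitons of alternating signs. In particular, $u$ takes both signs in the backward light cone, arbitrarily close to its vertex.*

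The proofs of the two theorems below use only one consequence of this proposition: the graph of $T$ contains no null segment in $\{r>0\}$.

### 2.3 Lorentz-invariant profiles and bound states

For $\mu\in[0,1)$, let $g_\mu(W)=|W|^{p-1}W-\mu W$, and let $W_\mu$ be the solution, regular at $0$, of
$$
4zW''+4mW'=-g_\mu(W),\qquad W(0)=1.\tag{2.1}
$$
For $z=\varrho^2>0$ this is the radial equation $\Delta W+g_\mu(W)=0$ in $\mathbb R^{d+1}$. The solution is global, because its mechanical energy decreases.

For $z<0$, the function $w(\tau)=W_\mu(-\tau^2)$ solves $w''+(d/\tau)w'=g_\mu(w)$. It is increasing, so $w'\le\tau g_\mu(w)/(d+1)$, and hence $w''\ge(1-\mu)w^p/(d+1)$. Thus $w$ blows up. In other words, $W_\mu$ is defined on a maximal interval $(-Z_\mu,\infty)$ with $0<Z_\mu<\infty$, satisfies $W_\mu\ge1$ for $z\le0$, and tends to $+\infty$ at $-Z_\mu$.

If $p$ is conformal, $W_0$ is the Aubin–Talenti function:
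$$
W_0(z)=\Bigl(1+\frac{z}{d^2-1}\Bigr)^{-(d-1)/2},\qquad Z_0=d^2-1.\tag{2.2}
$$

**Definition 2.2 (bound state).** A *bound state* is a radial solution $Q\in H^1(\mathbb R^{d+1})$ of $\Delta Q=V'(Q)$ with $Q(0)>0$.

Since $\frac12Q'^2-V(Q)$ decreases to $0$, a bound state satisfies $V(Q(0))<0$, so that $\mu=Q(0)^{1-p}<1$. Let
$$
\Phi_Q(z)=Q(0)\,W_\mu(z/\mu),\qquad \tau_Q^2=\mu Z_\mu .
$$
Then $\Phi_Q(\varrho^2)=Q(\varrho)$, and $\Phi_Q$ is defined on $(-\tau_Q^2,\infty)$.

There are infinitely many bound states if $p$ is subconformal. There are none if $p$ is conformal, by the Pohozaev identity [3, 18].

### 2.4 Main results

**Theorem 1 (subconformal exponent).** *If $p$ is subconformal, there exist $h\in\mathbb R$, a bound state $Q$ and a sign $\epsilon=\pm1$ such that*
$$
T(r)=r-h+\frac{\tau_Q^2}{2r}+o\Bigl(\frac1r\Bigr)\qquad\text{as }r\to+\infty .
$$
*Moreover,*
$$u(r,t)-\epsilon\,\Phi_Q\bigl(r^2-(t+h)^2\bigr)\to0\qquad\text{as }r\to+\infty,$$
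*uniformly for $r^2-(t+h)^2$ in compact subsets of $(-\tau_Q^2,\infty)$.*

The bound states form a countable set (Lemma 8.1). Each of them occurs: the data $(Q(|x|),0)$ satisfy (H$_{\rm loc}$) and give $u=\Phi_Q(r^2-t^2)$, for which $T(r)=(r^2+\tau_Q^2)^{1/2}$. Theorem 1 therefore identifies exactly the possible coefficients of $1/r$.

**Theorem 2 (conformal exponent).** *If $p$ is conformal, there exists $h\in\mathbb R$ such that the amplitude $\gamma(r)=|u(r,r-h)|$ is defined for large $r$ and satisfies, as $r\to+\infty$,*
$$
\gamma(r)\to+\infty,\qquad \frac{\gamma(kr)}{\gamma(r)}\to1\ \text{ for every }k>0,\qquad T(r)-r+h\sim\frac{d^2-1}{2r\,\gamma(r)^{p-1}} .
$$
*In particular, $T(r)-r+h$ is $o(1/r)$ and equals $r^{-1-o(1)}$.*

**Corollary 3 (no characteristic point at infinity).** *For $r$ large enough, $r$ is non-characteristic and $T$ is of class $C^1$ near $r$. If $d=1$, the set of characteristic points is finite.*

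### 2.5 Additional questions

The following points are not settled here.

- What is the exact growth of $\gamma(r)$ in Theorem 2?
- Is $Q$ the ground state for generic data in Theorem 1?
- What replaces these laws for non-radial data, or for superconformal exponents?

### 2.6 Organization of the paper

Section 3 introduces null coordinates and the functionals. Section 4 defines a threshold ray and proves uniform bounds outside it. Section 5 shows that the solution relaxes along this ray without becoming small. Section 6 deduces the profile on both sides of the ray, and the position of the singularity. The main results follow in Section 7. Section 8 contains a finiteness property of bound states.

## 3 Preliminaries

### 3.1 Null coordinates and continuation

Let $a=r-t$ and $b=r+t$. The future corresponds to decreasing $a$ and increasing $b$. In $\{r>0\}$, the function $v=r^{n/2}u$ solves
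$$
-4v_{ab}=r^{n/2}f(r,u),\qquad f(r,u)=-V'(u)-\frac{n(n-2)}{4r^2}\,u .\tag{3.1}
$$
On every null rectangle contained in $\Omega\cap\{r>0\}$, it follows that
$$
v(a,b)=v(a_1,b)+v(a,b_1)-v(a_1,b_1)+\frac14\int_a^{a_1}\!\!\int_{b_1}^b r^{n/2}f(r,u).\tag{3.2}
$$
In this region $u$ is continuous. By d'Alembert's formula, $u_a$ is locally continuous in $b$ with values in $L^2(da)$, and symmetrically for $u_b$. This regularity justifies the multiplier identities below, in integrated form.

**Lemma 3.1 (continuation).** *Let $\Pi=[a_2,a_1]\times[b_1,b_2]\subset\{r>0,\ t\ge0\}$, and assume that its past sides $\{a=a_1\}$ and $\{b=b_1\}$ lie in $\Omega$. If $u$ is bounded on $\Pi\cap\Omega$, then $\Pi\subset\Omega$.*

*Proof.* Otherwise, let $(\bar a,\bar b)$ minimize $t$ on $\Pi\setminus\Omega$. Consider the rectangle $[\bar a-\varepsilon',\bar a+\varepsilon]\times[\bar b-\varepsilon,\bar b+\varepsilon']$. For $\varepsilon$ small and $\varepsilon'\ll\varepsilon$, its past sides lie in $\Omega$, and $u$ is bounded on them independently of $\varepsilon$. Equation (3.2) can then be solved on this rectangle by contraction. This extends $u$ to a backward cone containing $(\bar a,\bar b)$, which contradicts the maximality of $\Omega$. ∎

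### 3.2 Energy in an accelerated frame

Given a ray $a=a_0$, let
$$
\alpha=a-a_0,\quad \beta=b+a_0,\quad z=\alpha\beta=r^2-(t+a_0)^2,\quad s=\log\beta,\quad U(z,s)=u .
$$
Then $\alpha+\beta=2r$ and $U_s=\beta u_\beta-\alpha u_\alpha$. Equation (1.1) becomes
$$
V'(u)=4u_{\alpha\beta}+\frac{2n(u_\alpha+u_\beta)}{\alpha+\beta}=4u_{\alpha\beta}+\frac{2n}{\beta}u_\alpha+\frac{2n\,U_s}{\beta(\alpha+\beta)} .\tag{3.3}
$$
Multiplication by $z^{n/2}U_s$ gives the general form of (1.2):
$$
\partial_\beta\bigl[z^{n/2}(2\alpha u_\alpha^2+\beta V)\bigr]-\partial_\alpha\bigl[z^{n/2}(2\beta u_\beta^2+\alpha V)\bigr]=-n\,z^{n/2-1}\,\frac{\beta-\alpha}{\beta+\alpha}\,U_s^2 .\tag{3.4}
$$
Indeed, the left-hand side equals
$$z^{n/2}U_s\Bigl[V'(u)-4u_{\alpha\beta}-\frac nz(\alpha u_\alpha+\beta u_\beta)\Bigr],$$
and one concludes with (3.3) and the identity
$$\frac{2z(u_\alpha+u_\beta)}{\alpha+\beta}=\alpha u_\alpha+\beta u_\beta-\frac{\beta-\alpha}{\beta+\alpha}\,U_s.$$

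### 3.3 The far exterior and the limiting ray

Fix $\delta\in(0,1)$ such that $V(u)\ge u^2/4$ for $|u|\le\delta$.

**Lemma 3.2 (smallness and finite flux in the far exterior).** *For $R$ large, the region $\{a\ge R-1,\ t\ge0\}$ lies in $\Omega$, $|u|\le\delta/2$ there, and*
$$
\int_R^\infty b^{n/2}\bigl(b\,u_b^2+u^2\bigr)(R,b)\,db<\infty .\tag{3.5}
$$
*In particular, $u\to0$ along the ray $a=R$.*

*Proof.* Multiply the data by a cut-off equal to $0$ for $r\le R-2$ and to $1$ for $r\ge R-1$. The new data are small in $H^1\times L^2$. By conservation of energy, their solution is global and remains small in $H^1$. It coincides with $u$ for $a\ge R-1$, and the Sobolev inequality in the variable $r$ gives the pointwise bound.

Now integrate (3.4), with $a_0=0$, over the triangle $R\le a\le b\le\bar b$. The right-hand side is nonpositive, and $V\ge u^2/4$ there. The flux through $a=R$ is therefore at most
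$$\int_R^\infty r^{n+1}\bigl(u_1^2+u_0'^2+2V(u_0)\bigr)\,dr,$$
which is finite by (H$_{\rm loc}$). ∎

Fix such an $R$. The function $r-T(r)$ is nondecreasing and bounded above by $R-1$. Let $h$ be its limit at $+\infty$. Since there is no null segment, $r-T(r)<h$ for all $r>0$, and so
$$
\{a\ge h,\ r>0,\ t\ge0\}\subset\Omega .\tag{3.6}
$$

### 3.4 Functionals and their derivatives

Let $a_0\in[h-1,R]$ and $L=R-a_0$. Fix $b_0\ge R$ so large that, for all such $a_0$ and all $b\ge b_0$,
$$\beta\ge3(R-h+1)\qquad\text{and}\qquad b/2\le\beta\le2b.$$
On a slice $[a_0,R]\times\{b\}$ contained in $\Omega$, the variable $z$ ranges over $[0,L\beta]$. Define
$$
A=\int_0^{L\beta}2z^mU_z^2\,dz,\qquad B=\int_0^{L\beta}z^{m-1}V(U)\,dz,\qquad K=A+B,
$$
$$
E=\frac2\beta\int_0^Ly^2\,d\alpha\quad\text{where}\quad y=r^{-n/2}v_\alpha=u_\alpha+\frac{nu}{4r},\qquad M=\max_{[0,L\beta]}|U| .
$$
The flux $F$ is the value of $z^{n/2}(2\beta u_\beta^2+\alpha V)$ at $\alpha=L$. By Lemma 3.2 it is nonnegative, and its integral in $\beta$ is bounded uniformly in $a_0$. Let
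$$\widetilde K=K+\int_\beta^\infty F.$$
The dissipation $D$ is $2U_s(0,s)^2$ if $n=0$. If $n\ge1$, it is
$$
D=n\int_0^{L\beta}z^{m-2}\,\frac{\beta-\alpha}{\beta+\alpha}\,U_s^2\,dz\ \ge\ \frac n2\int_0^{L\beta}z^{m-2}U_s^2\,dz .\tag{3.7}
$$
Primes on functionals denote derivatives in $s$. Constants may depend on the solution, but not on $a_0$ or $s$.

**Lemma 3.3 (derivatives of the functionals).** *As long as the slices lie in $\Omega$,*
$$\widetilde K'=-D,\tag{3.8}$$
$$A'\ge\tfrac12A-mK-\tfrac n2D,\tag{3.9}$$
$$E'=-d\,E-V\bigl(U(0,s)\bigr)+o(1)\,(1+E+M^{p+1}),\tag{3.10}$$
*where $o(1)$ tends to $0$ as $s\to\infty$, uniformly in $a_0$. In addition,*
$$|U(z,s)-U(\zeta,s)|\le\sqrt{|z-\zeta|\,E/2}+CM/\beta .\tag{3.11}$$

*Proof.* For (3.8), integrate (3.4) over $\alpha\in[0,L]$ and multiply by $\beta$. The boundary term at $\alpha=0$ vanishes if $n\ge1$, and gives $D$ if $n=0$.

Next, multiply (3.3) by $z^mu_\alpha$ and integrate in $\alpha$. This gives
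$$
A'=-\tfrac n2A-mB+(L\beta)^m\,V(u)\big|_{\alpha=L}-2n\int_0^L\frac{\alpha z^{n/2}u_\alpha U_s}{\alpha+\beta}\,d\alpha .
$$
The first two terms add up to $A-mK$, and the third is nonnegative. By the Cauchy–Schwarz inequality and (3.7), the last one is at most
$$2\sqrt n\,\frac L\beta\sqrt{AD}\le\frac12A+\frac n2D$$
in absolute value. This proves (3.9).

By (3.1), $y_\beta=-ny/(4r)-f/4$. Hence
$$
E'=-E-\int_0^L\frac nr\,y^2\,d\alpha-\int_0^Lfy\,d\alpha .
$$
Since $2r=\beta+O(1)$, the first integral is $nE\,(1+O(1/\beta))$. Moreover,
$$
-\int_0^Lfy\,d\alpha=\bigl[V(u)\bigr]_{\alpha=0}^{\alpha=L}+O(1/\beta)(1+M^{p+1})+O(\beta^{-2})M\sqrt{\beta E}.
$$
As $u\to0$ along $a=R$, equality (3.10) follows.

Finally, (3.11) is obtained by integrating $u_\alpha=y-nu/(4r)$. ∎

## 4 Quiet rays imply uniform bounds

### 4.1 The threshold ray

**Definition 4.1 (quiet ray).** A value $a_0\in[h,R]$ is *quiet* if $|u|\le\delta$ on $[a_0,R]\times[b_1,\infty)$ for some $b_1$. The *threshold* $a_*$ is the infimum of the quiet values.

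By Lemma 3.2, $h\le a_*\le R-1$. Every value in $(a_*,R]$ is quiet. The equality $a_*=h$ will only be obtained in Section 7.

**Lemma 4.2 (bounds up to the threshold).** *There is a constant $C_0$ such that, for all $a_0\in[a_*,R]$ and $b\ge b_0$,*
$$
0\le\widetilde K\le C_0,\qquad A+|B|\le C_0,\qquad\int_s^\infty D\le C_0 .
$$

*Proof.* By (3.6), the slice $[h,R]\times\{b_0\}$ is a compact subset of $\Omega$. So $\widetilde K$ is bounded at $b=b_0$, uniformly in $a_0$.

Let $a_0$ be quiet. For large $s$ one has $B\ge0$, hence $0\le A\le K\le\widetilde K$. By (3.8), it follows that $0\le\widetilde K\le C$ and $|K|\le C$ for all $b\ge b_0$, and that $\int D\le C$. It also follows that $e^{-s/2}A\to0$.

Multiply (3.9) by $e^{-s/2}$ and integrate from $s$ to $\infty$. The result is
$$A(s)\le2m\sup|K|+\frac n2\int D\le C.$$
This bounds $B=K-A$ as well.

At fixed $b$, the functionals $A$, $B$ and $\widetilde K$ are continuous in $a_0$. Their bounds therefore hold at $a_0=a_*$, and (3.8) then bounds $\int D$ there. ∎

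### 4.2 Confinement

From now on $a_0=a_*$, unless another value is specified. Let $\vartheta=n/4$ if $n\ge1$, and $\vartheta=1/(2p+2)$ if $n=0$. Let
$$\kappa=\frac{(p+1)\vartheta}{1+2\vartheta}.$$
Then $\kappa<1$ if $p$ is subconformal, and $\kappa=1$ if $p$ is conformal.

**Lemma 4.3 (confinement).** *For large $s$,*
$$
\int_0^{L\beta}\bigl(z^mU_z^2+z^{m-1}U^2\bigr)\,dz\le C_1\qquad\text{and}\qquad M^{p+1}\le C(1+E)^\kappa .\tag{4.1}
$$

*Proof.* Fix $s$, and let $z_1\ge0$ be the smallest value such that $|U|\le\delta$ on $[z_1,L\beta]$. Apply the bound on $B$ to the ray through this point. Since $V(U)\ge U^2/4$ beyond that ray,
$$
\int_{z_1}^{L\beta}(z-z_1)^{m-1}U^2\,dz\le4C_0 .\tag{4.2}
$$
Assume $z_1\ge1$. Then $|U(z_1)|=\delta$, and the bound on $A$ gives
$$|U(z)-U(z_1)|^2\le C_0\,\frac{z-z_1}{z_1}\qquad\text{for }z\ge z_1.$$
So $|U|>\delta/2$ on $[z_1,(1+k)z_1]$ for a fixed $k>0$. This interval lies in the slice because $|U(L\beta)|\le\delta/2$. Then (4.2) shows that $z_1\le C$.

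For $z\le z_1$, the bound on $A$ gives $|U(z)|\le\delta+C\bigl(\int_z^{z_1}\zeta^{-m}d\zeta\bigr)^{1/2}$. Therefore
$$
|U(z)|\le C(1+z^{-\vartheta})\quad\text{on the whole slice}.\tag{4.3}
$$
Together with (4.2), this proves the first inequality in (4.1).

By (4.3) and (3.11), for every $\zeta\in(0,1]$,
$$M\le C\zeta^{-\vartheta}+\sqrt{\zeta E}+CM/\beta.$$
The choice $\zeta=(1+E)^{-1/(1+2\vartheta)}$ proves the second inequality. ∎

## 5 Threshold implies relaxation

Let $c(s)=U(0,s)$ be the value of the solution on the threshold ray. The purpose of this section is the following statement.

**Proposition 5.1 (relaxation along the threshold ray).** *For large $s$, $|c(s)|^{p-1}>(p+1)/2$. Moreover,*
$$
\frac{c(s+\sigma)}{c(s)}\to1\quad\text{as }s\to\infty,\quad\text{uniformly for }\sigma\in[0,1].\tag{5.1}
$$
*If $p$ is subconformal, $c$ is bounded.*

By (3.10) and (4.1),
$$
E'=-d\,E-V(c)+o(1)(1+E),\qquad|V(c)|\le C(1+E)^\kappa .\tag{5.2}
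$$
If $\kappa<1$, this shows that $E$ is bounded, and hence so is $M$. The last assertion of the proposition follows.

### 5.1 The solution does not become small

**Lemma 5.2 (non-vanishing).** $\liminf_{s\to\infty}E(s)>0$.

*Proof.* Let $C_2=\max(C_1,4C_0+4)$. First, there is $\varepsilon>0$ such that, for every $a_0\in[h-1,R]$ and all large $b$,
$$
\int z^{m-1}U^2\,dz\le C_2\quad\text{and}\quad E\le2\varepsilon\qquad\Longrightarrow\qquad M\le\tfrac34\delta .\tag{5.3}
$$
To see this, let $\Lambda=1+4C_2/\delta^2$. For each $z$ there is a point $\zeta\in[z,z+\Lambda]$ of the slice with $|U(\zeta)|\le\delta/2$: either $\zeta=L\beta$, or a point supplied by the integral bound on $[z+1,z+\Lambda]$. Then (3.11) gives $M\le\delta/2+\sqrt{\Lambda\varepsilon}+CM/\beta$, and (5.3) follows.

Suppose that the lemma is false. Choose $b_1$ large, with $E\le\varepsilon$ on the slice $b=b_1$. By (4.1) and (5.3), $M\le3\delta/4$ there. By continuity, there is $a_0<a_*$ such that $[a_0,R]\times\{b_1\}\subset\Omega$ and, for the functionals attached to $a_0$,
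$$M<\delta,\qquad E<2\varepsilon,\qquad \widetilde K\le C_0+1\qquad\text{at }b=b_1.$$

As long as the later slices lie in $\Omega$ and satisfy $M\le\delta$, the following hold.

- By (3.8), $\frac14\int z^{m-1}U^2\,dz\le B\le\widetilde K\le C_0+1$.
- By (3.10), $E'\le-d\,E+o(1)(1+E)$. So $E\le2\varepsilon$, provided $b_1$ was chosen large enough.

By (5.3), the bound on $M$ improves to $M\le3\delta/4$. With Lemma 3.1, a continuity argument shows that $[a_0,R]\times[b_1,\infty)\subset\Omega$ and that $|u|\le\delta$ there.

The inclusion forces $a_0\ge h$. Thus $a_0$ is quiet, which contradicts $a_0<a_*$. ∎

By Lemma 5.2 and (5.2), $|E'|\le CE$ for large $s$. The values of $E$ on an interval $[s,s+1]$ are therefore comparable.

### 5.2 Slow variation

**Lemma 5.3 (small oscillation on the ray).** *As $s\to\infty$,*
$$\sup_{0\le\sigma\le1}|c(s+\sigma)-c(s)|=o\bigl(E(s)^{1/(p+1)}\bigr).$$

*Proof.* Let $\varepsilon(s)^2=\int_s^{s+1}D$, which tends to $0$ by Lemma 4.2. If $n=0$, then $D=2c'^2$ and the claim follows from Lemma 5.2.

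If $n\ge1$, compare $c$ with the average of $U$ over $[\zeta,2\zeta]$. By (3.11) and (3.7),
$$
|c(s+\sigma)-c(s)|\le C\sqrt{\zeta E(s)}+C\zeta^{-n/4}\varepsilon(s)+o\bigl(E(s)^{1/(p+1)}\bigr).
$$
Take $\zeta=kE(s)^{-1/m}$. The first two terms become
$$C\bigl(\sqrt k+k^{-n/4}\varepsilon(s)\bigr)E(s)^{n/(4m)}.$$
Here $n/(4m)\le1/(p+1)$ by (H$_{\rm exp}$), and $E$ is bounded from below. Let $s\to\infty$, and then $k\to0$. ∎

*Proof of Proposition 5.1.* Let $q=-V(c)/E$. This ratio is bounded, and $E'/E=-d+q+o(1)$. Since $E$ does not tend to $0$, one has $q\ge d/2$ at arbitrarily large times.

By Lemma 5.3 and (4.1), $V(c(s+\sigma))=V(c(s))+o(E(s))$ for $\sigma\in[0,1]$. Integrating (5.2) gives
$$
\frac{E(s+\sigma)}{E(s)}=e^{-d\sigma}+(1-e^{-d\sigma})\frac{q(s)}d+o(1).
$$
Whenever $q(s)\ge d/2$, it follows that
$$
\frac1{q(s+\sigma)}-\frac1d=e^{-d\sigma}\Bigl(\frac1{q(s)}-\frac1d\Bigr)+o(1).
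$$
Iterating from a large time at which $q\ge d/2$ shows that $q\to d$.

Thus $-V(c)\sim d\,E$. In particular $V(c)<0$ for large $s$, which means $|c|^{p-1}>(p+1)/2$. It also follows that $E\le C|c|^{p+1}$, so Lemma 5.3 gives (5.1). ∎

## 6 Relaxation implies blow-up

### 6.1 Statement

Replacing $u$ by $-u$ if necessary, assume that $c(s)>0$ for large $s$. Let $s_j\to\infty$, and set
$$\beta_j=e^{s_j},\qquad c_j=c(s_j),\qquad \mu_j=c_j^{1-p}.$$
Assume that $\mu_j\to\mu$. By Proposition 5.1, $0\le\mu\le2/(p+1)<1$.

Introduce the boosted and rescaled variables
$$
\alpha=\frac{\mu_j\,\xi}{\beta_j},\qquad\beta=\beta_j\eta,\qquad\omega_j(\xi,\eta)=\Bigl(\frac{2r}\beta\Bigr)^{n/2}\frac u{c_j},
$$
so that $z=\mu_j\xi\eta$. Points are identified with their coordinates $(\xi,\eta)$.

**Proposition 6.1 (profile and position of the singularity).**

1. *Let $I\subset(-Z_\mu,\infty)$ be a compact interval containing $0$. For large $j$, $I\times\{1\}\subset\Omega$, and $\omega_j(\cdot,1)\to W_\mu$ uniformly on $I$.*
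2. *Let $\Lambda>Z_\mu$. For large $j$, $(-\Lambda,1)\notin\Omega$.*
3. *For large $j$, $u$ is positive near the vertex in the backward cone of the blow-up point lying on the slice $\eta=1$.*

### 6.2 Integral equation

By (5.1), there is a fixed large $\beta_0$ such that, with $\eta_j=\beta_0/\beta_j$,
$$
0<\omega_j(0,\eta)\le2\eta^{-1/(2p)}\quad\text{on }[\eta_j,1].\tag{6.1}
$$
Also by (5.1), $\omega_j(0,\eta)\to1$ locally uniformly on $(0,1]$.

For $\eta_j\le\bar\eta\le\eta$ and $\xi$ of either sign, formula (3.2) reads
$$
\begin{aligned}
\omega_j(\xi,\eta)={}&\omega_j(0,\eta)+\Bigl(\frac{\bar\eta}\eta\Bigr)^{n/2}\bigl[\omega_j(\xi,\bar\eta)-\omega_j(0,\bar\eta)\bigr]\\
&-\frac14\int_0^\xi\!\!\int_{\bar\eta}^\eta\Bigl(\frac{\eta'}\eta\Bigr)^{n/2}G_j(\omega_j)\,d\eta'\,d\xi',
\end{aligned}\tag{6.2}
$$
where
$$
G_j(\omega)=\Bigl(\frac\beta{2r}\Bigr)^{n(p-1)/2}|\omega|^{p-1}\omega-\mu_j\Bigl(1+\frac{n(n-2)}{4r^2}\Bigr)\omega .
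$$
For bounded $\xi$, the two coefficients in $G_j$ are bounded on $\eta\ge\eta_j$. They tend to $1$ and to $\mu$, uniformly when $\eta$ stays away from $0$.

By (2.1), the function $W_\mu(\xi\eta)$ satisfies (6.2) with $g_\mu$ in place of $G_j$. The first line on the right-hand side of (6.2) will be called the *free part*.

### 6.3 Loss of memory of the distant past

**Lemma 6.2 (early slices).** *For every $\Lambda>0$, there are constants $C$ and $\eta_0\in(0,1)$ such that, for large $j$, the rectangle $[-\Lambda,\Lambda]\times[\eta_j,\eta_0]$ lies in $\Omega$ and*
$$
|\omega_j(\xi,\eta)-\omega_j(0,\eta)|\le C\eta^{1/2}+o(1)\tag{6.3}
$$
*uniformly on it, as $j\to\infty$.*

*Proof.* In the original variables, the segment $[-\Lambda,\Lambda]\times\{\eta_j\}$ shrinks to the point $(\alpha,\beta)=(0,\beta_0)$ of $\Omega$. So it lies in $\Omega$ for large $j$. For $\bar\eta=\eta_j$, the bracket in (6.2) tends to $0$ by continuity of $u$.

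As long as $|\omega_j|\le4\eta^{-1/(2p)}$, one has $|G_j(\omega_j)|\le C\eta^{-1/2}$, and (6.2) gives (6.3). If $\eta_0$ is small, then (6.1) and (6.3) improve the assumed bound to $|\omega_j|\le3\eta^{-1/(2p)}$.

A continuity argument in $\eta$ concludes, using Lemma 3.1 for $\xi<0$ and (3.6) for $\xi\ge0$. ∎

### 6.4 Proof of Proposition 6.1

*Convergence.* Fix a small $\bar\eta>0$, and let
$$e_j(\eta)=\max_{\xi\in I}|\omega_j(\xi,\eta)-W_\mu(\xi\eta)|.$$
Subtract the two versions of (6.2) and use (6.3). As long as the slices lie in $\Omega$ and $e_j\le1$,
$$
e_j(\eta)\le C\bar\eta^{1/2}+o(1)+C\int_{\bar\eta}^\eta e_j ,
$$
with $C$ independent of $\bar\eta$. By Grönwall's inequality and Lemma 3.1, $I\times[\bar\eta,1]\subset\Omega$ for large $j$, and $\limsup_je_j(1)\le C\bar\eta^{1/2}$. Letting $\bar\eta\to0$ proves the first conclusion.

*Blow-up.* As in [5], the argument is a comparison in a region where the solution is positive. Choose $\lambda<1$ with $\lambda\Lambda>Z_\mu$. Then choose $\theta<1$ such that
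$$\theta^{p-1}>\lambda+\mu(1-\lambda),$$
which is possible because $\mu<1$. For $W\ge1$,
$$
g_\mu(\theta W)-\theta\lambda\,g_\mu(W)\ge\theta\bigl[\theta^{p-1}-\lambda-\mu(1-\lambda)\bigr]W^p .
$$
Fix $\bar\eta>0$ and let $\Pi=[-\Lambda,0]\times[\bar\eta,1]$. For large $j$, at every point of $\Pi$, the function $G_j$ is increasing on $[\theta,\infty)$, and
$$
G_j(\theta W)\ge\theta\lambda\,g_\mu(W)\quad\text{for all }W\ge1.\tag{6.4}
$$

On $\Pi'=\Pi\cap\{\lambda\xi\eta>-Z_\mu\}$, let
$$\underline\omega(\xi,\eta)=\theta\,W_\mu(\lambda\xi\eta)\ge\theta .$$
This function satisfies (6.2) with source $\theta\lambda g_\mu(W_\mu(\lambda\xi\eta))$, and its free part is at most $\theta+C\bar\eta$. By (6.3), the free part of $\omega_j$ is at least $1-C\bar\eta^{1/2}-o(1)$. Take $\bar\eta$ so small that the second bound strictly exceeds the first for large $j$. Then
$$
\omega_j>\underline\omega\quad\text{on }\Pi'\cap\Omega .\tag{6.5}
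$$
Indeed, suppose that (6.5) fails at some point. In the compact rectangle joining that point to $(0,\bar\eta)$, take a point of failure with minimal $t$. In its past, $\omega_j\ge\underline\omega$. Since $\xi\le0$, the integral term in (6.2) is increasing in the source. The monotonicity of $G_j$ and (6.4) then give $\omega_j>\underline\omega$ at this point, a contradiction.

If $(-\Lambda,1)$ belonged to $\Omega$, so would the whole of $\Pi$, and $\omega_j$ would be bounded on it. But $\underline\omega$ is unbounded on $\Pi'$. This proves the second conclusion.

Since there is no null segment, the slice $\eta=1$ contains a single blow-up point $(\xi_j,1)$, and the points with $\xi>\xi_j$ and $t\ge0$ lie in $\Omega$. The first two conclusions show that
$$\xi_j\to-Z_\mu.\tag{6.6}$$
Hence $[\xi_j,0]\times[\bar\eta,1]\subset\Pi'$ for large $j$, and (6.5) gives the third conclusion. ∎

## 7 Proof of Theorems 1 and 2 and of Corollary 3

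Every sequence $s_j\to\infty$ has a subsequence along which $\mu_j$ converges, so Section 6 applies to it.

**Finite limits of $c$.** Assume that $c(s_j)\to c_\infty<\infty$, and let $\mu=c_\infty^{1-p}$. By Proposition 6.1,
$$U(z,s_j)\to c_\infty W_\mu(z/\mu)\qquad\text{locally uniformly on }[0,\infty).$$
The function $Q(\varrho)=c_\infty W_\mu(\varrho^2/\mu)$ solves $\Delta Q=V'(Q)$ in $\mathbb R^{d+1}$. In the variable $\varrho=\sqrt z$, the integral in (4.1) is equivalent to the squared $H^1(\mathbb R^{d+1})$ norm. By weak lower semicontinuity, $Q$ is a bound state with $\|Q\|_{H^1}\le C$, where $C$ does not depend on the sequence.

If $p$ is subconformal, $c$ is bounded and continuous, so its limit points form an interval. By Lemma 8.1 below, they also form a finite set. Hence $c(s)\to Q(0)$ for one bound state $Q$.

If $p$ is conformal, there is no bound state. Hence $c(s)\to+\infty$.

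In both cases $c(s)^{1-p}$ has a limit $\mu$ as $s\to\infty$.

**Position of the surface.** The blow-up point $(r,T(r))$ has coordinates
$$\alpha=r-T(r)-a_*,\qquad \beta=2r-\alpha,$$
and $\beta\to\infty$ with $r$. By (6.6),
$$
\alpha\beta\sim-Z_\mu\,c(\log\beta)^{1-p}.
$$
Thus $\alpha\to0$, which shows that $a_*=h$ and $\beta\sim2r$. Using (5.1), one obtains
$$
T(r)-r+h\sim\frac{Z_\mu\,c(\log2r)^{1-p}}{2r},\qquad\text{where }c(\log 2r)=u(r,r-h).\tag{7.1}
$$

If $p$ is subconformal, the numerator in (7.1) tends to $\mu Z_\mu=\tau_Q^2$. The first conclusion of Proposition 6.1 gives the convergence to $\Phi_Q$. Theorem 1 is proved.

If $p$ is conformal, then $\mu=0$ and $Z_0=d^2-1$ by (2.2). Property (5.1) says that $\gamma$ is slowly varying, and it implies $\gamma(r)=r^{o(1)}$. Theorem 2 is proved.

**Characteristic points.** A sequence of characteristic points tending to $+\infty$ would contradict the third conclusion of Proposition 6.1, in view of the second assertion of Proposition 2.1. The $C^1$ regularity then follows from the first assertion of Proposition 2.1.

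If $d=1$, the same argument applies at $-\infty$. The characteristic set is then bounded, closed and discrete, hence finite. Corollary 3 is proved. ∎

## 8 Finiteness of the bound states of bounded norm

**Lemma 8.1 (finiteness).** *If $p$ is subconformal, every ball of $H^1(\mathbb R^{d+1})$ contains finitely many bound states.*

*Proof.* By the compactness of the radial Sobolev embedding [18] and elliptic regularity [10], the bound states in a closed ball form a compact subset of $H^1\cap C^1$, with uniform norms in $C^1$. It suffices to show that each of them is isolated.

Let $Q$ be a bound state. Its zeros are simple and finite in number. At infinity $Q\sim\ell_0Y$ with $\ell_0\ne0$, where $Y$ is the positive decaying radial solution of $\Delta Y=Y$ on $\{\varrho>0\}$. Fix a large radius $\varrho_0$, beyond the last zero of $Q$.

*The inner family is analytic.* Let $Q_k$ be the regular radial solution with $Q_k(0)=k$. The map $k\mapsto(Q_k,Q_k')(\varrho_0)$ is real analytic near $Q(0)$. Away from the zeros of $Q$, this holds because the nonlinearity is analytic there. Across a simple zero, take the value $u$ of the solution as independent variable. The pair $(\varrho,P)$, where $P=Q_k'$, solves
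$$
\frac{\mathrm d\varrho}{\mathrm du}=\frac1P,\qquad\frac{\mathrm dP}{\mathrm du}=-\frac d\varrho+\frac{V'(u)}P .
$$
This system is continuous in $u$ and holomorphic in $(\varrho,P)$, so its flow is analytic in the data.

*The outer family is analytic.* The decaying solutions on $[\varrho_0,\infty)$ close to $Q$ solve
$$
\phi(\varrho)=\ell\,Y(\varrho)+\int_\varrho^\infty\Gamma(\varrho,\sigma)\,|\phi|^{p-1}\phi(\sigma)\,d\sigma,\qquad|\Gamma(\varrho,\sigma)|\le C\,\frac{Y(\varrho)}{Y(\sigma)},
$$
where $\Gamma$ is the kernel of variation of constants. Write $\phi=\ell Y(1+\psi)$. For $\varrho_0$ large, the equation for $\psi$ is a holomorphic contraction on a small ball of complex $L^\infty$, for complex $\ell$ near $\ell_0$. Moreover $\partial_\ell\phi(\varrho_0)\ne0$. These solutions therefore satisfy $\phi'(\varrho_0)=\Psi(\phi(\varrho_0))$ for an analytic function $\Psi$. By the maximum principle, a small decaying solution on $[\varrho_0,\infty)$ is determined by its value at $\varrho_0$.

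*Conclusion.* The bound states close to $Q$ thus correspond to the zeros of the analytic function
$$k\mapsto Q_k'(\varrho_0)-\Psi\bigl(Q_k(\varrho_0)\bigr).$$
If $Q$ is not isolated, this function vanishes identically near $Q(0)$. The $Q_k$ then form a $C^1$ curve of critical points of the action in $H^1$. The action equals $\bigl(\frac12-\frac1{p+1}\bigr)\|Q_k\|_{H^1}^2$ at a critical point, and it is constant along this curve.

Consider the set of all $k>0$ for which $Q_k$ is a non-isolated bound state with the same norm as $Q$. By the above, it is nonempty, open and compact in $\mathbb R$. This is impossible. ∎
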